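\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title[A discrete Schwarz lemma and convex surfaces with round ends]
{A discrete Schwarz lemma and rigidity of convex surfaces with round ends
in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex body in hyperbolic 3-space has round ends if it meets the sphere at
infinity in finitely many disjoint round disks, at least one, and in a set of
cusps that may accumulate on their boundary circles. Convex hulls of this kind
encode discrete conformal structures on noncompact surfaces. We prove that a
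body with round ends is determined by the intrinsic metric of its boundary.
No smoothness, bounded geometry, or common triangulation is assumed. The case
of one disk settles the uniqueness conjecture of Luo, Sun, and Wu for discrete
uniformization in the hyperbolic plane. The general case proves the rigidity
conjecture of Luo and Wu for finitely many disks and any number of isolated
points. The proof treats height above a plane as a conformal factor and uses
one angle variation formula at finite, ideal, and hyperideal vertices.
\end{abstract}
\maketitle

\section{Introduction}

A polyhedral surface with a Delaunay triangulation determines a hyperbolic
metric with a cusp at each vertex, and two polyhedral surfaces are discrete
conformal when these cusped metrics agree \cite{BPS,GLSW}. For closed surfaces
this notion has a uniformization theorem \cite{GLSW,GGLSW}. For an open, simply
connected surface, uniformization becomes a problem about convex hulls in
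$\Hy^3$. One must realize the cusped metric as the boundary of the hull of a
discrete set together with either a point (the plane case) or a round disk
(the disk case).

Luo, Sun, and Wu \cite{LSW} conjectured that this realization exists and is
unique. Uniqueness in the two cases is the discrete counterpart of Liouville's
theorem and of the Schwarz lemma. Luo and Wu \cite{LW} proved existence. They
conjectured uniqueness for the hull of any closed set with countably many
components, each a point or a round disk. The recent preprint \cite{LLR}
addresses sets of zero length, which covers the plane case but no set
containing a disk.

This paper proves uniqueness in the disk case and, more generally, for finitely
many disks. The argument applies to convex bodies that need not be hulls. It has
parallels with the viewpoint of Glickenstein and Thomas \cite{GT}: discrete conformal
structures form a single family, angles vary according to dual lengths, and
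points beyond the boundary of the Klein model are used on an equal footing with
ordinary points. Here we replace an entire round end by one
hyperideal vertex.

The definitions come first, followed by the statements of the results.

\subsection{Geometric structures on convex surfaces}

Give $\R^4$ the product $x\ast y=-x_0y_0+x_1y_1+x_2y_2+x_3y_3$. A vector with
$y_0>0$ represents a point of the chart $\{y_0=1\}=\R^3$, in which $\Hy^3$ is
the open unit ball. In formulas, points of $\Hy^3$ are normalized by
$y\ast y=-1$. Convex hulls, boundaries, and Hausdorff limits are taken in
$\R^3$.

\subsubsection{Convex bodies and their ends}

A \emph{convex body} is a compact convex subset $K$ of the closed ball with
nonempty interior. The sphere $\partial K$ is the union of the \emph{ideal set}
$X(K)=K\cap\partial\Hy^3$ and the \emph{surface} $S(K)=\partial K\cap\Hy^3$.
The surface carries the induced path metric. A \emph{cusp} is a point
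$v\in X(K)$ near which $K$ coincides with a cone with apex $v$. We write $V(K)$
for the set of cusps and $\hat S(K)=S(K)\cup V(K)$.

\begin{definition}
A convex body $K$ has \emph{round ends} if $X(K)$ is the disjoint union of
$V(K)$ and $m$ closed round disks, where $1\le m<\infty$.
\end{definition}

If $K=\conv X$, then every isolated point $v$ of $X$ is a cusp. Indeed, $K$ is
the hull of $v$ and the compact convex set $\conv(X\setminus\{v\})$, which does
not contain $v$.

\begin{definition}
Let $U\subset\hat S(K_1)$ be open. A \emph{local isometry}
$F:U\to\hat S(K_2)$ is a local homeomorphism that takes cusps to cusps, takes
finite points to finite points, and preserves lengths of curves.
\end{definition}

\subsubsection{Heights}

A \emph{normal} is a vector $n$ with $n\ast n=1$. For $y\in\Hy^3$, the
\emph{height} $n\ast y$ is the hyperbolic sine of the signed distance from $y$
to the plane $n^\perp$. A closed round disk $D$ has a normal $n_D$ such that
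$\conv D$ is the half-space $\{n_D\ast y\le0\}$. Its \emph{pole} is $-n_D$.

\begin{definition}
A normal $n$ is \emph{admissible} at $y\in\partial K$ if $n\ast y>0$ and $y-tn$
represents a point of $K$ for some $t>0$. It is \emph{strictly admissible} if
this point can be taken in the interior of $K$.
\end{definition}

Thus the perpendicular dropped from $y$ to $n^\perp$ must start within $K$.
Strict admissibility persists under small changes of $y$, $n$, and $K$.

\subsubsection{Discrete conformal structure}\label{sec:dcs}

Heights are conformal factors. Let $v_i$ be vectors representing the vertices
of a polyhedral surface above $n^\perp$, and set
\[
\alpha_i=v_i\ast v_i,\qquad \eta_{ij}=-v_i\ast v_j,\qquad
e^{-2f_i}=(n\ast v_i)^2-\alpha_i .
\]
The projection of $v_i$ to the plane is $e^{f_i}(v_i-(n\ast v_i)n)$, so the
projected edge lengths satisfy
\[
\cosh\ell_{ij}=\sqrt{(1+\alpha_ie^{2f_i})(1+\alpha_je^{2f_j})}
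+\eta_{ij}e^{f_i+f_j}.
\]
This is the general conformal structure with hyperbolic background in
\cite{GT}. The signs $\alpha_i<0$, $\alpha_i=0$, and $\alpha_i>0$ correspond to
finite, ideal, and hyperideal vertices (see \cite{BPS,BL}). All three occur in
our proof.

Now let $\Sigma$ be a complete hyperbolic surface and $V\subset\Sigma$ a closed
discrete set. Use the complement of a closed round disk
$D\subset\partial\Hy^3$ as a Poincar\'e model of the universal cover, and let
$\tilde V$ be the lift of $V$. The \emph{cusped surface} of $(\Sigma,V)$ is the
quotient of $S(\conv(D\cup\tilde V))$ by the deck group. Orthogonal projection
to $n_D^\perp$ identifies it with $\Sigma\setminus V$. A \emph{discrete
conformal equivalence} is a homeomorphism $(\Sigma_1,V_1)\to(\Sigma_2,V_2)$
that is an isometry of the cusped surfaces.

\subsection{Main theorems}

\subsubsection{The Schwarz lemma}

The first theorem compares the conformal factors of two realizations of the
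same metric.

\begin{theorem}\label{thm:schwarz}
Let $K_1,K_2$ be convex bodies and $n_1,n_2$ normals. Suppose that every ideal
point of $U=\{y\in\partial K_1:n_1\ast y>0\}$ is a cusp. If
$F:U\to\hat S(K_2)$ is a local isometry and $n_2$ is admissible on $F(U)$, then
\[
n_1\ast y\le n_2\ast F(y)\qquad\text{for all }y\in U\cap\Hy^3 .
\]
\end{theorem}

The proof is in Section \ref{sec:max}.

\subsubsection{Rigidity of bodies with round ends}

\begin{theorem}\label{thm:rigid}
If $K_1$ and $K_2$ are convex bodies with round ends, then every isometry
$S(K_1)\to S(K_2)$ is the restriction of an isometry of $\Hy^3$.
\end{theorem}

This is deduced in Section \ref{sec:rigid} from Propositions \ref{prop:max} and
\ref{prop:end}. For hulls it gives the following case of the Luo--Wu
conjecture.

\begin{corollary}\label{cor:hull}
For $k=1,2$, let $\Omega_k$ be the complement in $\partial\Hy^3$ of a nonempty
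finite family of disjoint closed round disks. Let $V_k$ be closed and discrete
in $\Omega_k$, and let $X_k=(\partial\Hy^3\setminus\Omega_k)\cup V_k$. If
$S(\conv X_1)$ and $S(\conv X_2)$ are isometric, then a M\"obius
transformation, possibly reversing orientation, takes $X_1$ to $X_2$.
\end{corollary}

\subsubsection{Discrete uniformization}

Let $\Sigma$ be a connected surface, $V$ a closed discrete subset, and $g$ a
complete hyperbolic metric on $\Sigma\setminus V$ with cusps at $V$. We say that
$g$ has \emph{disk type} if its lift to the universal cover of $\Sigma$ is
isometric to some $S(\conv(D\cup\tilde V))$, with $\tilde V$ closed and discrete
in the complement of the round disk $D$. When the universal cover is
noncompact, the existence theorem of \cite{LW} leaves only one alternative, in
which $D$ is replaced by a point.

\begin{theorem}\label{thm:unif}
Every discrete conformal equivalence between complete hyperbolic surfaces is an
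isometry. Every metric $g$ of disk type is the cusped surface of a complete
hyperbolic structure on $(\Sigma,V)$, which is therefore unique up to isometry.
\end{theorem}

There is no restriction on the topology of $\Sigma$. This theorem is also proved
in Section \ref{sec:rigid}.

\subsection{Comparison with previous results}

Compact convex bodies in $\Hy^3$ are rigid by work of Pogorelov and Milka
\cite{Pog,Mil}, and finite ideal polyhedra by Rivin \cite{Riv}. For one disk,
rigidity was known in the presence of a cocompact Fuchsian group. See
\cite{Fil,GGLSW,BL} for polyhedra and Prosanov \cite{Pro} for general convex
boundaries. Questions about unbounded bodies, including those with round ends,
are discussed by Schlenker \cite{Sch}.

Without a group action, Dai and Wu \cite{DW} treat uniformly nondegenerate
Delaunay triangulations of the Euclidean plane. Luo, Xu, and Zheng \cite{LXZ}
prove a Schwarz lemma and rigidity for small Delaunay triangulations of the
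hyperbolic plane. These results compare two metrics on one triangulation. In
Theorem \ref{thm:unif} the two Delaunay decompositions may be unrelated, and
their cells may be unbounded. The theorem of Luo, Luo, and Rao \cite{LLR}
concerns ideal sets of zero length. It is complementary to Theorem
\ref{thm:rigid}, and we do not use it. We do not settle the Luo--Wu conjecture
for infinitely many disks or for point components that are not isolated.

Several ingredients have earlier sources. Shrinking the disk to make a maximum
attained is Ahlfors' device \cite{Ahl}. Maximum principles for heights of
isometric surfaces, and the use of rigidity to identify a limit of
approximations, go back to Pogorelov \cite{Pog}. For ideal polyhedra with the
same edges, Proposition \ref{prop:vertex}(ii) is a form of the maximum
principles in \cite{LSW,DW,LXZ}. The main new step is the maximum principle
across a round end in Section \ref{sec:ends}.

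\section{Basic facts about convex surfaces}

\subsection{Classical theorems}

Curvature bounds are in the sense of Alexandrov. A \emph{curved patch} of a
surface is a nonempty open set on which the metric is smooth with curvature
greater than $-1$. The boundary of a two-dimensional convex set is understood
as the doubly covered set, and so it has no curved patch. We use the following
results. For (A)--(D) see \cite{Ale}, where Chapter XII treats hyperbolic
space. For (E) see \cite{Pog,Mil}.

\begin{itemize}
\item[(A)] Each component of a surface $S(K)$ is complete, with curvature at
least $-1$. Every such metric on the sphere is realized by the boundary of a
compact convex subset of $\Hy^3$, possibly two-dimensional. A hyperbolic cone
metric is realized by a polyhedron whose vertices are the cone points.

\item[(B)] Points of a convex surface have arbitrarily small polygonal
neighborhoods, and compact polygonal regions can be cut into arbitrarily small
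convex triangles. Replace the triangles of a closed convex surface by
hyperbolic triangles with the same sides. The resulting cone metrics have
angles at most $2\pi$, and they converge uniformly to the given metric as the
mesh tends to zero.

\item[(C)] Suppose that the boundaries of convex sets $M^j\subset\Hy^3$, with
base points in a compact set, converge in the pointed Gromov--Hausdorff sense
to a complete surface $\Sigma$ with a curved patch. Then along a subsequence
the $M^j$ converge to a convex body $M$, and the inclusions converge locally
uniformly to an isometry of $\Sigma$ onto a component of $S(M)$.

\item[(D)] If a surface with boundary is a complete length space of curvature
at least $-1$, then so is its double.

\item[(E)] Every isometry between the boundaries of two convex bodies contained
in $\Hy^3$ extends to an isometry of $\Hy^3$.
\end{itemize}

Statement (C) is Blaschke selection together with Alexandrov's theorem on
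convergence of intrinsic metrics, applied inside large balls. The curved patch
excludes a limit of lower dimension.

\subsection{Cusps and ends}

Place a cusp of $K$ at $\infty$ in the upper half-space $\C\times(0,\infty)$.
Near the cusp, $K$ is a vertical prism over a compact convex set with interior.
If $\gamma(s)$ parametrizes the boundary of this set by arclength, the surface
consists of the points $(\gamma(s),t)$ and has metric $(ds^2+dt^2)/t^2$. A local
isometry takes short closed horocycles to horocycles of equal length. After
scaling, it therefore has the form
\begin{equation}\label{eq:cusp}
F(\gamma_1(s),t)=(\gamma_2(s),t).
\end{equation}
As $t\to\infty$, the vectors $y/t$ and $F(y)/t$ converge to null vectors
representing the two cusps. Hence, wherever $n_2$ is admissible, the functions
\begin{equation}\label{eq:q}
\Phi(y)=\frac{y}{n_2\ast F(y)},\qquad
q(y)=n_1\ast\Phi(y)=\frac{n_1\ast y}{n_2\ast F(y)}
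\end{equation}
extend continuously to the cusps. The map $\Phi$ is injective.

\begin{remark}\label{rem:generic}
For any set $W$, the quantity $\sup_W n\ast\Phi$ is a convex, positively
homogeneous function of $n\in\R^4$. On an open set where it is finite, it is
differentiable almost everywhere. At a point of differentiability, its
differential determines $\Phi(y)$ for every maximizer $y$. So, if it is finite
near $n_1$, an arbitrarily small change of $n_1$ leaves $q$ with at most one
maximizer in $W$.
\end{remark}

\begin{proposition}\label{prop:ends}
If $K_1,K_2$ have round ends, an isometry $F:S(K_1)\to S(K_2)$ extends to a
homeomorphism $\hat S(K_1)\to\hat S(K_2)$, and it induces a bijection between
the disks.
\end{proposition}

\begin{proof}
The ends of $S(K)$ correspond to the components of $X(K)$, and a cusp has a
neighborhood of finite area. Let $D$ be one of the disks. The normal ray from a
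point of $n_D^\perp$ close to $\partial D$, directed away from $\conv D$, leaves
$K$ at a point of $\hat S(K)$ close to $\partial D$. Only countably many of
these points are cusps, and projection to the plane is $1$-Lipschitz. Thus every
neighborhood of this end has infinite area, and $F$ preserves the two kinds of
ends.
\end{proof}

\subsection{Heights determine the surface}

\begin{proposition}\label{prop:height}
Let $K_1$ have round ends, let $D$ be one of its disks, and let $n_1=n_D$. Let
$F:S(K_1)\to S(K_2)$ be a local isometry with $n_2\ast F(y)=n_1\ast y$ for all
$y$. Suppose that $K_2$ contains the perpendicular segment from each $F(y)$ to
$n_2^\perp$. Then $F$ is the restriction of an isometry of $\Hy^3$ taking $n_1$
to $n_2$.
\end{proposition}

\begin{proof}
If $K_1=\conv D$, then $F$ is a local isometry of planes and the claim is clear.
Otherwise the plane $n_1^\perp$ lies in the interior of $K_1$. The orthogonal
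projection $\pi_1$ then maps $S(K_1)$ homeomorphically onto a connected open
subset of that plane.

In terms of the signed distance $h$ to a plane with metric $d\sigma^2$, the
metric of $\Hy^3$ is $dh^2+\cosh^2h\,d\sigma^2$. So for every rectifiable curve
$c$ in $S(K_1)$, the projections $\pi_1c$ and $\pi_2Fc$ have the same length.

If two nearby points of the image of $F$ had the same projection, the
hypothesis on perpendiculars would put the segment between them in
$\partial K_2$. Its local preimage would be a nonconstant curve with constant
projection, which is impossible. Thus $\varphi=\pi_2F\pi_1^{-1}$ is locally
injective, and hence a local homeomorphism. Short geodesic segments in either
plane lift to planar convex arcs, which are rectifiable. So $\varphi$ and its
local inverses are locally $1$-Lipschitz. By connectedness, $\varphi$ is the
restriction of an isometry of planes. Extend it to $\Hy^3$ so as to preserve
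$h$.
\end{proof}

\section{Conformal variation of angle}

The link of a finite, ideal, or hyperideal vertex is a convex curve in the plane
of curvature $\kappa=1$, $0$, or $-1$, respectively. By a \emph{convex curve} we
mean the boundary of a compact convex set with interior, contained in an open
hemisphere if $\kappa=1$.

\subsection{The variation formula}

Let $\gamma(s)$ be a convex curve with unit speed, $a$ a point strictly inside
it, and $r(s)=d(a,\gamma(s))$. According as $\kappa=1,0,-1$, let $u$ be
$1-\cos r$, $r^2/2$, or $\cosh r-1$. Put
\[
P(u,p)=2u-\kappa u^2-p^2 .
\]
The region $\mathcal U=\{u>0,\ P>0\}$ is convex, and $(u,u')$ stays almost
everywhere in a compact subset of it. In polar coordinates, the total angle of
$\gamma$ about $a$ is
\[
\Theta[u]=\oint\frac{\sqrt{P(u,u')}}{2u-\kappa u^2}\,ds=2\pi .
\]
As a function on the plane, $u$ has Hessian $1-\kappa u$ times the metric, and
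its outward normal derivative along $\gamma$ is $\sqrt P$. Convexity of $\gamma$
therefore shows that
\[
\mu[u]=1-\kappa u-u''
\]
is a nonnegative measure. It is nonzero because $\gamma$ is not a geodesic.

For any smooth family of periodic functions with $(u,u')\in\mathcal U$,
integration by parts gives
\begin{equation}\label{eq:var}
\delta\Theta=-\oint\frac{\mu[u]}{P(u,u')^{3/2}}\,\delta u\,ds .
\end{equation}
Indeed, if $w=2u-\kappa u^2$ and $\mathcal L=\sqrt P/w$, then $P+u'^2=w$ yields
$\mathcal L_u-\frac{d}{ds}\mathcal L_p=(u''-\frac12w_u)P^{-3/2}$.

Equation \eqref{eq:var} is the counterpart, for a curve, of the angle variation
formulas in \cite{GT}. For a polygon, $\mu$ is concentrated at the corners and
plays the part of the dual edge lengths, and its positivity is the Delaunay
condition. In the variable $u$ that condition is linear. This lets us
interpolate between curves whose corners are in different places.

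\begin{proposition}\label{prop:curve}
Let $\gamma_1,\gamma_2$ be convex curves of equal length and unit speed in the
plane of curvature $\kappa$, and let $a_k$ lie strictly inside $\gamma_k$. Then
$d(a_1,\gamma_1(s))<d(a_2,\gamma_2(s))$ cannot hold for all $s$.
\end{proposition}

\begin{proof}
Otherwise $u_2-u_1\ge b$ for some $b>0$. Convolve both functions with the same
nonnegative mollifier to obtain $u_k^\epsilon$. This preserves the inequality,
the sign of $\mu[u_k]$, and its total mass $m_k>0$. Along the segment from
$u_1^\epsilon$ to $u_2^\epsilon$, the pair $(u,u')$ stays in a fixed compact
convex subset of $\mathcal U$, on which $P^{-3/2}\ge c>0$. By \eqref{eq:var},
\[
\Theta[u_2^\epsilon]-\Theta[u_1^\epsilon]\le-bc\,(m_1+m_2)/2 .
\]
By dominated convergence, the left side tends to $2\pi-2\pi=0$, a
contradiction.
\end{proof}

\subsection{The three kinds of vertices}

\begin{proposition}\label{prop:vertex}
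Let $n_1,n_2$ be normals and $\lambda>1$. None of the following can occur. In
(i) and (ii), $F$ is a local isometry, $q$ is given by \eqref{eq:q}, and $n_2$
is strictly admissible at $F(y)$.
\begin{itemize}
\item[(i)] The bodies are polyhedra, $y\in\Hy^3$ is a vertex, and $q$ has a
local maximum $\lambda$ at $y$.
\item[(ii)] The point $y$ is a cusp, and $q$ has a local maximum $\lambda$ at
$y$.
\item[(iii)] For $k=1,2$, the vector $E_k$ is the pole of a closed disk on which
$n_k$ is positive. The plane $E_k^\perp$ contains a convex curve $\gamma_k$ that
strictly surrounds its point $a_k$ nearest to $n_k^\perp$. The two curves have
equal length and unit speed, and
\[
n_1\ast E_1=\lambda\,n_2\ast E_2,\qquad
n_1\ast\gamma_1(s)\le\lambda\,n_2\ast\gamma_2(s)\quad\text{for all }s.
\]
\end{itemize}
\end{proposition}

\begin{proof}
In each case we contradict Proposition \ref{prop:curve}.

(i) The point $F(y)$ has the same cone angle as $y$, so it is also a vertex. Let
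$T_1,T_2$ be the solid tangent cones. Their links $\gamma_1,\gamma_2$ are
spherical convex curves, matched isometrically by $F$. Let $\beta_1$ and
$\beta_2$ be the projections of $-n_1$ and $-\lambda n_2$ to the tangent spaces
of $\Hy^3$ at $y$ and $F(y)$. With $\rho=n_1\ast y=\lambda\,n_2\ast F(y)$,
\[
|\beta_1|^2=1+\rho^2<\lambda^2+\rho^2=|\beta_2|^2 .
\]
Strict admissibility gives $\beta_2\in\inte T_2$. Differentiating the inequality
$q\le\lambda$ at $y$ gives $\beta_1\cdot\gamma_1\ge\beta_2\cdot\gamma_2$.

Replace $\beta_1$ by its nearest point in $T_1$. This does not increase its
norm, and it does not decrease its product with any vector of $T_1$. The
interior of the pointed cone $T_1$ meets the interior of its dual cone. Add to
$\beta_1$ a positive multiple of a vector in this intersection so that
$|\beta_1|=|\beta_2|$. Then $a_k=\beta_k/|\beta_k|$ lies strictly inside
$\gamma_k$, and $a_1\cdot\gamma_1>a_2\cdot\gamma_2$ everywhere. This is
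impossible for $\kappa=1$.

(ii) Use the coordinates \eqref{eq:cusp}. Each $n_k$ is positive at $\infty$, so
$n_k^\perp$ is a hemisphere with some center $a_k$ and radius $R_k$. The height
of $(z,t)$ is
\[
\frac{|z-a_k|^2+t^2-R_k^2}{2R_kt}.
\]
Thus $\lambda=R_2/R_1$, and $q\le\lambda$ becomes
$|\gamma_1-a_1|^2-R_1^2\le|\gamma_2-a_2|^2-R_2^2$. It follows that
$|\gamma_1-a_1|<|\gamma_2-a_2|$. Strict admissibility puts $a_2$ strictly inside
$\gamma_2$. Move $a_1$ to the nearest point of the convex set bounded by
$\gamma_1$, and then slightly into its interior. The strict inequality persists,
which is impossible for $\kappa=0$.

(iii) The number $b_k=n_k\ast E_k>1$ is the hyperbolic cosine of the distance
between $n_k^\perp$ and $E_k^\perp$, and
$n_k=b_kE_k-\sqrt{b_k^2-1}\,a_k$. Hence
\[
n_k\ast\gamma_k=\sqrt{b_k^2-1}\,\cosh d(a_k,\gamma_k).
\]
Since $b_1^2-1=\lambda^2b_2^2-1>\lambda^2(b_2^2-1)$, we obtain
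$d(a_1,\gamma_1)<d(a_2,\gamma_2)$. This is impossible for $\kappa=-1$.
\end{proof}

\section{The maximum principle}\label{sec:max}

\begin{proposition}\label{prop:max}
Let $K_1,K_2$ be convex bodies, $U\subset\hat S(K_1)$ an open set, and
$F:U\to\hat S(K_2)$ a local isometry. Let $n_1,n_2$ be normals, with $n_2$
admissible on $F(U)$. If the set on which $q$ attains its supremum over $U$ is
nonempty and compact, then $q\le1$ on $U$.
\end{proposition}

\begin{proof}
Suppose that the maximum exceeds $1$. Take a compact neighborhood $W\subset U$
of the set of maximizers. After any sufficiently small change of $n_1$ and
$n_2$, the maximum over $W$ still exceeds $1$ and is attained only in the
interior of $W$.

First replace $n_2$ by the normalization of $n_2-\epsilon o$, where
$o\in\inte K_2$. For $z\in F(W)$ we have
$z-t(n_2-\epsilon o)=(z-tn_2)+t\epsilon o$, so the new normal is strictly
admissible on $F(W)$. Then change $n_1$ as in Remark \ref{rem:generic}. Now $q$
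has a strict local maximum, greater than $1$, at some point $y$. By Proposition
\ref{prop:vertex}(ii), $y\in\Hy^3$.

We next pass to polyhedra. Intersect $K_1$ and $K_2$ with small balls about $y$
and $F(y)$. This gives bodies $K_k'\subset\Hy^3$ whose boundaries have curved
patches. Choose a polygonal neighborhood $R$ of $y$ so small that $R$ and $F(R)$
lie inside these balls, $F$ is injective near $R$, and $q<q(y)$ on
$R\setminus\{y\}$. Cut $R$ into small triangles and carry them to $F(R)$. Cut
the rest of each $\partial K_k'$ into small triangles as well.

By (A) and (B) we obtain polyhedra $P_k^j$ whose boundaries contain isometric
regions corresponding to $R$ and $F(R)$. By (C) and (E), after applying
isometries and taking a subsequence, $P_k^j\to K_k'$ and the parametrizations of
the boundaries converge uniformly to the inclusions. Fix a large $j$. Then $n_2$
is strictly admissible on the region in $\partial P_2^j$. The corresponding
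ratio $q^j$ has a maximum $\lambda>1$, attained only in the interior of the
region in $\partial P_1^j$.

Let $z$ be an extreme point of the convex hull of the maximizers of $q^j$. It is
itself a maximizer, and by Proposition \ref{prop:vertex}(i) it is not a vertex.
So there is a unit speed segment $c_1(s)$ of $\Hy^3$ in $\partial P_1^j$ with
$c_1(0)=z$. Its image $c_2$ is a geodesic of $\partial P_2^j$ that meets no
vertex. In $\R^4$ we have $c_k''=c_k$, except where $c_2$ crosses an edge. There
$c_2'$ jumps by a negative multiple of the sum of the outer unit normals of the
two faces. Each such normal $N$ has $N\ast n_2>0$ by strict admissibility.
Therefore
\[
\psi=\lambda\,n_2\ast c_2-n_1\ast c_1
\]
satisfies $\psi''=\psi$ on each side of $0$, and $\psi'(0+)\le\psi'(0-)$. But
$\psi\ge0$ and $\psi(0)=0$. So both one-sided derivatives vanish, and $\psi=0$
near $0$. Thus $z$ is interior to a segment of maximizers, contrary to its
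choice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schwarz}]
Fix $o\in\Hy^3$, and let $n$ be the normalization of $n_1+\epsilon o$ for small
$\epsilon>0$. Since $o\ast y<0$ on the closed ball, the set
$\{y\in\partial K_1:n\ast y\ge0\}$ is a compact subset of $U$. If the ratio
defined by $n$ and $n_2$ is positive anywhere, its maximizers form a nonempty
compact set. Proposition \ref{prop:max} gives $n\ast y\le n_2\ast F(y)$. Now let
$\epsilon\to0$.
\end{proof}

We will also need the following known fact, which has a short proof here.

\begin{corollary}\label{cor:extreme}
An open subset of $S(K)$ that is locally isometric to $\Hy^2$ contains no
extreme point of $K$.
\end{corollary}

\begin{proof}
Exposed points are dense among extreme points, so it is enough to exclude an
exposed point $y$. Choose $n_1$ so that $U=\{z\in\partial K:n_1\ast z>0\}$ is a
small neighborhood of $y$. Map $U$ isometrically into the boundary of a
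half-space $K_2$. Planes inside $K_2$ that tend to its boundary have admissible
normals $n_2$ with $n_2\ast F(y)\to0$. This contradicts Theorem
\ref{thm:schwarz}.
\end{proof}

\section{Round ends as hyperideal vertices}\label{sec:ends}

With several disks, a maximizing sequence for $q$ may escape to a circle. We
have no regularity for $F$ there, and we do not yet know that $q$ is bounded. We
will cut the end along an intrinsically convex curve, bend the remaining surface
until that curve is planar, and cone it to the pole of the disk.

\subsection{Convex caps}

\begin{proposition}\label{prop:cap}
Let $R$ be a complete length space of curvature at least $-1$, homeomorphic to a
closed disk minus finitely many interior points. Suppose that its ends are
hyperbolic cusps and that it has a curved patch. Then there is a convex body
$M$, symmetric in a plane, with $X(M)=V(M)$, and an isometry of the double of
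$R$ onto $S(M)$ that carries the involution of the double to the reflection.
\end{proposition}

\begin{proof}
Each cusp has a neighborhood bounded by a geodesic loop. This neighborhood is
an isosceles triangle with ideal apex whose legs are glued together. Replace it
by the isosceles triangle with the same base and legs of large length $j$. The
base angles decrease and the apex angle is small, so the curvature bound is
preserved. By (D) and (A), the double of the new disk bounds a compact convex
set. This set has interior because of the curved patch. By (E), the involution
extends to an isometry of $\Hy^3$. It fixes a Jordan curve pointwise, so it is a
reflection.

Normalize the plane and a base point on this curve, and let $j\to\infty$. By (C)
we obtain a symmetric body $M$ and an equivariant isometry of the double of $R$
onto a component of $S(M)$.

The horocycles of any end become Jordan curves on the sphere $\partial M$ whose
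Euclidean diameters tend to zero. Each bounds a disk of small diameter. This
disk contains the end, since the other side contains a fixed open set. The
nested disks shrink to a point, which is ideal because components of $S(M)$ are
closed in $\Hy^3$. So $\partial M$ consists of the double of $R$ and one ideal
point for each end.

By Corollary \ref{cor:extreme}, each such point $v$ is isolated among the
extreme points of $M$. Thus $M$ is the hull of $v$ and a compact convex set not
containing $v$, and so $v$ is a cusp.
\end{proof}

The half $M_+$ of $M$ on the side of $R$ will be called a \emph{cap} of $R$. The
boundary of $R$ maps onto the convex curve bounding the planar base of $M_+$. By
symmetry, $M_+$ contains the perpendicular from each of its points to the base.

\subsection{Approximation by caps}

Let $L$ be a body with round ends that has exactly one disk $D$ and a curved
patch. Write $n=n_D$ and $L_+=L\cap\{n\ast y\ge0\}$. The plane $n^\perp$ is
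interior to $L$, so orthogonal projection is a homeomorphism of $\hat S(L)$ onto
it.

Call a closed topological disk $R\subset\hat S(L)$ \emph{convex} if its boundary
contains no cusp and any two of its finite points are joined in $R$ by a
shortest path of $S(L)$. Its finite part then has curvature at least $-1$, so it
has a cap as soon as it contains a curved patch.

\begin{proposition}\label{prop:approx}
Let $R^j$ be convex disks such that every compact subset of $\hat S(L)$ lies in
$R^j$ for large $j$. Along a subsequence, their caps $M_+^j$ can be placed on
the positive side of $n^\perp$, with bases in that plane, so that
$M_+^j\to L_+$ and the maps $x^j:R^j\to\partial M_+^j$ converge to the
inclusion locally uniformly on $S(L)$.
\end{proposition}

\begin{proof}
Place the caps on $n^\perp$ so that the image of a base point has a fixed
projection. Theorem \ref{thm:schwarz}, applied to $(x^j)^{-1}$, gives
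$n\ast x^j(y)\le n\ast y$.

Let $D'$ be a round disk containing $D$ in its interior. The part of
$\partial L$ on which $n_{D'}$ is nonnegative is compact in $\hat S(L)$, so it
lies in the interior of $R^j$ for large $j$. Theorem \ref{thm:schwarz}, applied
to $x^j$, gives $n_{D'}\ast y\le n\ast x^j(y)$. Letting $D'$ decrease to $D$, we
conclude that
\[
n\ast x^j(y)\to n\ast y\qquad\text{for all }y\in S(L).
\]

The doubles of the finite parts of the $R^j$ converge to $S(L)$ in the pointed
sense. By (C), along a subsequence, the symmetric bodies $M^j$ converge to a
symmetric body $M$, and the $x^j$ converge to an isometry of $S(L)$ onto a
component of $S(M)$. This isometry preserves heights. By Proposition
\ref{prop:height}, we may assume that it is the inclusion. Then $M$ contains
$L_+$, and each positive normal ray of $n^\perp$ leaves $M$ and $L$ at the same
point. So $M_+=L_+$.
\end{proof}

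\subsection{The maximum principle at a round end}

Let $K_1,K_2$ have round ends, and let $F$ be an isometry of their surfaces,
extended by Proposition \ref{prop:ends}. Fix corresponding disks $D_1^0,D_2^0$.
Choose a closed round disk $D'$ that contains $D_1^0$ in its interior and misses
the other disks of $K_1$. Choose a closed round disk $D''$ in the interior of
$D_2^0$. Set
\begin{equation}\label{eq:normals}
n_1=n_{D'},\qquad n_2=n_{D''}.
\end{equation}
The plane $n_2^\perp$ is interior to $K_2$, and $n_2$ is strictly admissible on
the closure of $\hat S(K_2)$ in $\R^3$.

\begin{proposition}\label{prop:end}
For each disk $D_1\ne D_1^0$ of $K_1$, the corresponding end of $\hat S(K_1)$
has a closed neighborhood $A$, bounded by a Jordan curve
$\partial A\subset S(K_1)$, such that
\[
\sup_Aq\le\max\bigl(1,\ \max_{\partial A}q\bigr).
\]
\end{proposition}

\begin{proof}
Let $D_2$ correspond to $D_1$. After applying isometries, each $D_k$ is smaller
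than a hemisphere, so its pole $E_k$ represents a point of $\R^3$.

\emph{Step 1: isolating the end.} Choose a Euclidean ball $B_k\subset\R^3$ that
contains $D_k$ in its interior, misses the other disks, and has no cusp on its
boundary. Then $L_k=K_k\cap B_k$ has round ends and exactly one disk. It has a
curved patch on $\partial B_k$, because definiteness of the second fundamental
form is the same for the Euclidean and Klein metrics.

Let $A_t\subset\hat S(L_1)$ consist of the points whose projections to
$E_1^\perp$ are at distance at least $t$ from a fixed point $p$ of that plane.
Take $A=A_{t_0}$, where $t_0>0$ is so large that the closures of $A$ and $F(A)$
lie in the interiors of $B_1$ and $B_2$. We also choose $t_0$ so that
$\partial A$ contains no cusp.

\emph{Step 2: convex exhaustions.} For $j>t_0$, minimize length among the loops
in $A_j\cap\Hy^3$ that are essential in the annulus $A_j$. The projection of
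such a loop winds around $p$. So loops of bounded length remain in a compact
part of $\hat S(L_1)$, which contains finitely many cusps. They cannot go
arbitrarily deep into a cusp, since they would then lie in a disk of
$\hat S(L_1)$ whose projection misses $p$. Hence a minimizer $\Gamma^j$ exists.
It is simple, since otherwise it would have a shorter essential subloop.

Let $R_1^j$ be the disk bounded by $\Gamma^j$. Consider an arc outside $R_1^j$
with distinct endpoints on $\Gamma^j$. It forms an essential loop with one of
the two arcs of $\Gamma^j$, so by minimality it is at least as long as the other
one. Every excursion of a shortest path out of $R_1^j$ can therefore be replaced
by an arc of $\Gamma^j$. Thus $R_1^j$ is convex.

The curve $F(\Gamma^j)$ minimizes length in $F(A_j)$, so it bounds a convex disk
$R_2^j\subset\hat S(L_2)$ for the same reason. Proposition \ref{prop:approx} now
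gives, along a common subsequence, caps $M_{k,+}^j$ and maps $x_k^j$.

\emph{Step 3: adding the pole.} Let
\[
N_k^j=\conv(M_{k,+}^j\cup\{E_k\}).
\]
Its intersection with the closed ball is a convex body. The surface of this body
consists of the finite part of $x_k^j(R_k^j)$ and the wall
\[
\cosh\tau\,\gamma_k^j(s)+\sinh\tau\,E_k,\qquad\tau\ge0 .
\]
Here $\gamma_1^j$ and $\gamma_2^j$ are the boundaries of the bases, parametrized
by arclength on $\Gamma^j$. Both walls have the metric
$d\tau^2+\cosh^2\tau\,ds^2$. So the map $x_2^jF(x_1^j)^{-1}$ on
$x_1^j(\inte A\cap R_1^j)$ extends across the base curve to a local isometry
$F^j$ that preserves $(s,\tau)$. Let $q^j$ be the ratio \eqref{eq:q} for $F^j$.
It extends continuously to the compact set $Z^j=x_1^j(A\cap R_1^j)$.

We claim that, for large $j$, the normal $n_2$ is strictly admissible for the
second body on $x_2^j(F(A)\cap R_2^j)$. We have
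\[
N_2^j\to\conv(L_{2,+}\cup\{E_2\})\supset L_2 ,
\]
and the Jordan curves $x_2^j(F(\partial A))$ converge uniformly to
$F(\partial A)$. Project the boundaries radially from an interior point of the
limit. By stability of winding numbers, each compact subset of
$\hat S(L_2)\setminus F(A)$ eventually lies on the side of these curves away
from $E_2$. So all limit points of $x_2^j(F(A)\cap R_2^j)$ belong to
$F(A)\cup\partial D_2$. Near this compact set $L_2$ coincides with $K_2$, so
$n_2$ is strictly admissible there. The claim follows because strict
admissibility is an open condition. For the same reason it also holds on a thin
collar of the base curve in the wall.

Moreover, the bases of the caps contain any given point of the plane in their
interiors for large $j$. In particular, $\gamma_k^j$ strictly surrounds the
point $a_k$ of Proposition \ref{prop:vertex}(iii).

\emph{Step 4: locating the maximum.} Fix a large $j$, and put
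\[
\lambda=\max_{Z^j}q^j,\qquad \lambda_E=\frac{n_1\ast E_1}{n_2\ast E_2}.
\]
Suppose that $\lambda$ exceeds both $1$ and the maximum of $q^j$ on
$x_1^j(\partial A)$.

If $\lambda_E\ge\lambda$, then $\lambda_E>1$ and
$n_1\ast\gamma_1^j\le\lambda_E\,n_2\ast\gamma_2^j$. This contradicts Proposition
\ref{prop:vertex}(iii).

If $\lambda_E<\lambda$, then on the wall
\[
q^j=\frac{n_1\ast\gamma_1^j+\tanh\tau\;n_1\ast E_1}
{n_2\ast\gamma_2^j+\tanh\tau\;n_2\ast E_2}<\lambda
\qquad\text{for }\tau>0 .
\]
Consider the open set formed by $x_1^j(\inte A\cap R_1^j)$ and the thin collar.
On it, $q^j$ attains its maximum $\lambda>1$ on a nonempty compact set. This
contradicts Proposition \ref{prop:max}.

It follows that $q^j\le\max(1,\max_{x_1^j(\partial A)}q^j)$ on $Z^j$. As
$j\to\infty$, the functions $q^j\circ x_1^j$ converge to $q$ locally uniformly
on $A\cap\Hy^3$. This proves the inequality at finite points, and it extends to
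the cusps by continuity.
\end{proof}

\section{Rigidity and uniformization}\label{sec:rigid}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Choose normals as in \eqref{eq:normals}. Remove the interiors of the finitely
many neighborhoods $A$ of Proposition \ref{prop:end} from
$\{y\in\hat S(K_1):n_1\ast y\ge0\}$. What remains is compact. So the supremum of
$q$ over $\hat S(K_1)$ is finite, and it is attained if it exceeds $1$. The same
is true for every normal close to $n_1$, since the conditions on $D'$ are open.

Suppose that the supremum exceeds $1$. By Remark \ref{rem:generic}, after a
small change of $n_1$ it still exceeds $1$ and is attained at exactly one point.
This contradicts Proposition \ref{prop:max}. Hence $q\le1$. Letting $D'\to D_1^0$
and $D''\to D_2^0$, we find
\[
n_{D_1^0}\ast y\le n_{D_2^0}\ast F(y)\qquad\text{for all }y\in S(K_1).
\]
The same argument for $F^{-1}$ gives the opposite inequality. Proposition
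\ref{prop:height} completes the proof.
\end{proof}

Corollary \ref{cor:hull} follows at once. A convex body other than a half-space
is determined by its surface, and any two half-spaces are congruent.

\begin{proof}[Proof of Theorem \ref{thm:unif}]
A discrete conformal equivalence lifts to an isometry from
$S(\conv(D_1\cup\tilde V_1))$ to $S(\conv(D_2\cup\tilde V_2))$. By the preceding
proof, the lift extends to an isometry of $\Hy^3$ taking $n_{D_1}$ to $n_{D_2}$.
This commutes with the orthogonal projections, so the original map is a
hyperbolic isometry.

If $g$ has disk type, identify the universal cover of $\Sigma$ with
$\hat S(K)$, where $K=\conv(D\cup\tilde V)$. Each deck transformation extends
uniquely to an isometry of $\Hy^3$ that fixes $n_D$. Projection of $\hat S(K)$
to the plane $n_D^\perp$ is an equivariant homeomorphism. So the action on that
plane is free and properly discontinuous. The quotient is a complete hyperbolic
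structure on $(\Sigma,V)$ whose cusped surface is $g$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahl} L. V. Ahlfors, \emph{An extension of Schwarz's lemma}, Trans.
Amer. Math. Soc. 43 (1938), 359--364.

\bibitem{Ale} A. D. Alexandrov, \emph{Selected Works, Part II: Intrinsic
Geometry of Convex Surfaces}, Chapman \& Hall/CRC, 2006.

\bibitem{BL} A. I. Bobenko and C. O. R. Lutz, \emph{Decorated discrete
conformal equivalence in non-Euclidean geometries}, arXiv preprint, 2023.

\bibitem{BPS} A. I. Bobenko, U. Pinkall, and B. Springborn, \emph{Discrete
conformal maps and ideal hyperbolic polyhedra}, Geom. Topol. 19 (2015),
2155--2215.

\bibitem{DW} S. Dai and T. Wu, \emph{Rigidity of the Delaunay triangulations of
the plane}, Adv. Math. (2024).

\bibitem{Fil} F. Fillastre, \emph{Polyhedral hyperbolic metrics on surfaces},
Geom. Dedicata 134 (2008), 177--196.

\bibitem{GT} D. Glickenstein and J. Thomas, \emph{Duality structures and
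discrete conformal variations of piecewise constant curvature surfaces}, Adv.
Math. 320 (2017), 250--278.

\bibitem{GGLSW} X. Gu, R. Guo, F. Luo, J. Sun, and T. Wu, \emph{A discrete
uniformization theorem for polyhedral surfaces II}, J. Differential Geom. 109
(2018), 431--466.

\bibitem{GLSW} X. Gu, F. Luo, J. Sun, and T. Wu, \emph{A discrete
uniformization theorem for polyhedral surfaces}, J. Differential Geom. 109
(2018), 223--256.

\bibitem{LLR} F. Luo, Y. Luo, and Z. Rao, \emph{A rigidity theorem for convex
sets in hyperbolic 3-space}, arXiv:2602.23558.

\bibitem{LSW} F. Luo, J. Sun, and T. Wu, \emph{Discrete conformal geometry of
polyhedral surfaces and its convergence}, Geom. Topol. 26 (2022), 937--987.

\bibitem{LW} F. Luo and T. Wu, \emph{Koebe conjecture and the Weyl problem for
convex surfaces in hyperbolic 3-space}, Adv. Math. (2024).

\bibitem{LXZ} Y. Luo, X. Xu, and C. Zheng, \emph{Maximal principles in discrete
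conformal geometry with application to the rigidity of infinite
triangulations}, arXiv preprint.

\bibitem{Mil} A. D. Milka, \emph{Unique determinacy of general closed convex
surfaces in Lobachevskii space}, Ukrain. Geom. Sb. 23 (1980), 99--107.

\bibitem{Pog} A. V. Pogorelov, \emph{Extrinsic Geometry of Convex Surfaces},
Amer. Math. Soc., 1973.

\bibitem{Pro} R. Prosanov, \emph{Rigidity of compact Fuchsian manifolds with
convex boundary}, Int. Math. Res. Not. (2023).

\bibitem{Riv} I. Rivin, \emph{Intrinsic geometry of convex ideal polyhedra in
hyperbolic 3-space}, Lecture Notes in Pure and Appl. Math. 156, Dekker, 1994,
275--291.

\bibitem{Sch} J.-M. Schlenker, \emph{The Weyl problem for unbounded convex
domains in $\Hy^3$}, arXiv preprint, 2021.

\end{thebibliography}
\end{document}
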